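\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\opnorm}[1]{\left\|#1\right\|_{\rm op}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Algorithm}{Algorithm}

\begin{document}

\title{An Elementary Analysis of Confidence Intervals\\
for Regression with Contaminated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie, Gao and Lafferty (2025) constructed a confidence interval for one
coefficient of a linear model in which an unknown fraction $\epsilon$ of the
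noise is arbitrary. They proved that it has the nominal coverage and length
$O(1/\sqrt{n(1-\epsilon)^2})$ whenever $p^2/(n(1-\epsilon)^4)$ is small. We
give a short, self-contained proof of this theorem, for the same algorithm and
under the same condition. Chebyshev's inequality, applied to six i.i.d.\
averages, shows that the test statistic is nearly a straight line around the
true coefficient. The intercept of the line is bounded by Hoeffding's
inequality and gives the coverage, while its slope gives the length. No
covering argument, Bernstein inequality or tensor concentration theorem is
needed. As a by-product, the sub-Gaussian assumption on the design can be
replaced by six moments.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe $n$ independent pairs
$(X_i,y_i)\in\mathbb{R}^p\times\mathbb{R}$ with
\begin{equation}\label{eq:model}
y_i=X_i^Tb+z_i,
\end{equation}
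where the noise is independent of the covariates and follows the contamination
model of \citet{huber},
\begin{equation}\label{eq:noise}
z_i\overset{iid}{\sim}(1-\epsilon)N(0,1)+\epsilon Q.
\end{equation}
Neither $\epsilon$ nor $Q$ is known. \citet{xgl} showed that a coordinate of
$b$ nevertheless admits a confidence interval whose length has the optimal
order $1/\sqrt{n(1-\epsilon)^2}$. Their procedure removes the other
coordinates by a least-squares fit and a Huber fit, and then inverts a
self-normalized score statistic.

The original proof treats coverage and length separately and passes through
six lemmas. These establish sharp rates for the two preliminary fits and
control several empirical processes that contain the fitted quantities. The
tools include two covering arguments, Bernstein's inequality, and the tensor
concentration theorem of \citet{acs}. Three observations allow us to do
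without this machinery.

First, it is enough to place the preliminary estimators in a ball whose radius
is a small multiple of $n^{-1/4}$. On so small a ball, every observation with
small noise and a covariate of moderate norm contributes an exactly quadratic
term to the Huber loss. The curvature of the loss is thus bounded below by a
single average of i.i.d.\ matrices.

Second, once the design is standardized, the least-squares residual can be
exchanged for the covariate itself \emph{before} the score is expanded. After
this exchange, no estimator appears inside any average that must be shown to
concentrate. Each average has at most $p^2$ entries, and $p^2/n$ is small by
hypothesis, so adding up the variances of the entries suffices.

Third, we expand the score in all $p$ coordinates rather than in the nuisance
coordinates alone. The calculation that proves coverage then also gives the
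slope of the statistic, and hence the length of the interval.

\subsection{Related Work}

The algorithm and Theorem~\ref{thm:xgl} are due to \citet{xgl}, and theirs is
the only earlier proof we know of. We keep two of their ideas: a second-order
Taylor expansion of the score, and the random-sign argument of their Lemma~6,
which we reprove as Lemma~\ref{lem:sign}.

Our other ingredients also have precedents. Localizing the minimizer of a
convex function by inspecting a sphere is a standard device; see \citet{hp}.
\citet{tsakonas} bounded the curvature of the Huber loss by one matrix on a
ball of radius of order $1/\max_i\|X_i\|$. \citet{dns} review that argument and
improve on it by covering, in order to get below a quadratic sample size. Here
the sample size is quadratic by assumption, so we return to the older argument,
and we truncate the covariates to avoid the maximum. That an $n^{-1/4}$ rate
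suffices for the nuisance parameters of an orthogonal score is familiar from
semiparametric inference \citep{dml}. Reducing an M-estimation problem
deterministically to a few averages is in the spirit of \citet{kuchibhotla},
and approximate linearity of a monotone test statistic is a classical tool of
rank-based inference \citep{jureckova}. No result from these papers is used in
our proofs.

\subsection{Paper Organization}

Section~\ref{sec:main} recalls the algorithm and states the theorem, together
with the stronger version that we prove. Section~\ref{sec:linear} sets up the
argument and states four lemmas. The proofs are in Section~\ref{sec:proof}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\opnorm{\cdot}$ for the operator
norm, $\preceq$ for the positive semidefinite order, and $e_1$ for the first
coordinate vector. A symbol without the index $i$ refers to a generic
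observation, and $\En[f]=\frac1n\sum_{i=1}^nf_i$ is the sample average. For
example, $\En[(v^TX)^2]=\frac1n\sum_{i=1}^n(v^TX_i)^2$, whether or not $v$
depends on the data.

\section{Main Results}\label{sec:main}

Split $X_i=(x_i,w_i^T)^T$ and $b=(\beta,\theta^T)^T$, where the scalar $\beta$
is the target. Let $g=\tanh$, and let $\rho$ be the Huber loss, equal to $t^2$
for $|t|\le1$ and to $2|t|-1$ otherwise. Fix a level $\alpha\in(0,1)$ and put
$\ell=\sqrt{\log(2/\alpha)}$.

\begin{Algorithm}[\citealp{xgl}]\label{alg}\leavevmode
\begin{enumerate}
\item Let $\wh a$ minimize $\En[(x-a^Tw)^2]$, and set
$\wt x_i=x_i-\wh a^Tw_i$.
\item Let $(\wh\beta,\wh\gamma)$ minimize $\En[\rho(y-t\wt x-\gamma^Tw)]$ over
$(t,\gamma)$, and set $\wt y_i=y_i-\wh\gamma^Tw_i$.
\item With
\[
T(t)=\frac{\sum_{i=1}^ng(\wt x_it-\wt y_i)\,\wt x_i}
{\sqrt{\sum_{i=1}^n\wt x_i^2}},
\]
return $\wh\beta_L=\inf\{t:T(t)\ge-1.5\ell\}$ and
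$\wh\beta_R=\sup\{t:T(t)\le1.5\ell\}$.
\end{enumerate}
\end{Algorithm}

Any minimizers may be chosen, $0/0$ is read as $0$, and the terms involving $w$
are absent when $p=1$. Since $g$ is increasing, $T$ is nondecreasing. The
hypothesis and the main theorem of \citet{xgl} are as follows.

\begin{Assumption}\label{as:subg}
For some $K_1,K_2,K_3>0$, every unit vector $v$ and every $t>0$,
\[
\Prob(v^TX>t)=\Prob(v^TX<-t)\le e^{-t^2/K_1^2}
\quad\text{and}\quad
\E\big[(v^TX)^2\mathbf 1\{|v^TX|\le K_2\}\big]\ge K_3^{-1}.
\]
\end{Assumption}

\begin{Theorem}[\citealp{xgl}]\label{thm:xgl}
Let the data be i.i.d.\ from \eqref{eq:model}, with a design satisfying
Assumption~\ref{as:subg} and independent noise \eqref{eq:noise}. There are
$c,C>0$, depending only on $\alpha$ and the constants in
Assumption~\ref{as:subg}, such that if $\frac{p^2}{n(1-\epsilon)^4}\le c$, then
the output of Algorithm~\ref{alg} obeys
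\[
\Prob\left(\beta\in[\wh\beta_L,\wh\beta_R]\ \text{ and }\
\wh\beta_R-\wh\beta_L\le\frac{C}{\sqrt{n(1-\epsilon)^2}}\right)\ge1-\alpha.
\]
\end{Theorem}

Our argument uses only the following consequence of Assumption~\ref{as:subg}.

\begin{Assumption}\label{as:six}
The vectors $X$ and $-X$ have the same law, $\Sigma=\E[XX^T]$ is finite and
positive definite, and for some $K\ge1$ we have
$\E[(v^TX)^6]\le K(v^T\Sigma v)^3$ for all $v\in\mathbb{R}^p$.
\end{Assumption}

\begin{Theorem}\label{thm:six}
Let the data be i.i.d.\ from \eqref{eq:model}, with a design satisfying
Assumption~\ref{as:six} and independent noise of any law such that
$q=\Prob(|z|\le1/2)>0$. If
\begin{equation}\label{eq:size}
\lambda:=\frac{p}{q^2\sqrt n}\le\frac{\alpha}{10^8K^2},
\end{equation}
then the output of Algorithm~\ref{alg} obeys
\[
\Prob\left(\beta\in[\wh\beta_L,\wh\beta_R]\ \text{ and }\
\wh\beta_R-\wh\beta_L\le
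\frac{10\,\ell\sqrt{(\Sigma^{-1})_{11}}}{q\sqrt n}\right)\ge1-\alpha.
\]
\end{Theorem}

\begin{Remark}
For designs with tails $\exp(-(t/K_1)^\nu)$, $0<\nu<2$, Remark~2 of
\citet{xgl} replaces $p^2$ by $p^{1+2/\nu}$ in the sample size condition.
Theorem~\ref{thm:six} shows that $p^2$ is enough, even for polynomial tails.
We do not address whether $p^2$ can be lowered. The numerical constants are
chosen for ease of checking and are not optimized.
\end{Remark}

\section{Linearizing the Test Statistic}\label{sec:linear}

All lemmas are stated under the hypotheses of Theorem~\ref{thm:six}, after the
following normalization.

\subsection{Standardizing the Design}\label{sec:standard}

It suffices to treat $\Sigma=I$. To see this, let
$\sigma^2=1/(\Sigma^{-1})_{11}
=\Sigma_{xx}-\Sigma_{xw}\Sigma_{ww}^{-1}\Sigma_{wx}$, and pass to the
covariates
\[
x^*=(x-\Sigma_{xw}\Sigma_{ww}^{-1}w)/\sigma,\qquad w^*=\Sigma_{ww}^{-1/2}w.
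\]
They have identity covariance and satisfy Assumption~\ref{as:six} with the same
$K$, and the coefficient of $x^*$ in the model is $\sigma\beta$. The nuisance
columns of the design span the same space as before. Hence Step~1 now returns
$\wt x_i/\sigma$, Step~2 returns the same $\wt y_i$, and the new statistic
satisfies $T^*(\sigma t)=T(t)$. The target, the interval and the claimed length
bound are therefore all multiplied by $\sigma$.

From now on $\Sigma=I$. H\"older's inequality then gives
\begin{equation}\label{eq:holder}
\E\big|(v_1^TX)\cdots(v_k^TX)\big|\le K
\qquad\text{for all unit vectors }v_1,\dots,v_k\text{ with }k\le6.
\end{equation}

\subsection{Six Averages}

Define
\[
r=\frac{1}{40\sqrt K\,n^{1/4}},\qquad
J=\mathbf 1\{|z|\le1/2,\ r\|X\|\le1/2\},\qquad \kappa=\E[g'(z)].
\]
The function $g'=1-g^2$ is positive, and is at least $3/4$ on $[-1/2,1/2]$, so
$\kappa\ge3q/4$. To each step of the algorithm we attach one random vector $V$
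and one random matrix $M$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Step & $V$ & $\E V$ & $M$ & $\E M$\\
\midrule
1 (least squares) & $xX$ & $e_1$ & $XX^T$ & $I$\\
2 (Huber fit) & $\rho'(z)X$ & $0$ & $JXX^T$ & $\succeq\frac34qI$\\
3 (score) & $g'(z)xX$ & $\kappa e_1$ & $|x|XX^T$ & $\preceq KI$\\
\bottomrule
\end{tabular}
\end{center}

\begin{Lemma}\label{lem:event}
The expectations are as listed in the table. Moreover, the event $\cE$ on which
\[
\|\En V-\E V\|\le qr/4\qquad\text{and}\qquad\opnorm{\En M-\E M}\le q/4
\]
hold in all three rows has probability at least $1-0.01\alpha$.
\end{Lemma}

\subsection{Coverage and Length}

Put
\[
u=\begin{pmatrix}1\\-\wh a\end{pmatrix},\qquad
\wh b=\wh\beta u+\begin{pmatrix}0\\ \wh\gamma\end{pmatrix},\qquad
s=\sqrt{\En[\wt x^2]},\qquad
S=\frac{\sum_{i=1}^ng(z_i)\wt x_i}{\sqrt{\sum_{i=1}^n\wt x_i^2}}.
\]
Then $\wt x=u^TX$ and $\wh b^TX=\wh\beta\wt x+\wh\gamma^Tw$. Step~2 is an
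invertible reparametrization of the Huber regression of $y$ on $X$, and $\wh b$
is a solution of that regression. The next two lemmas are deterministic
consequences of $\cE$.

\begin{Lemma}\label{lem:pilot}
On $\cE$, we have $\|\wh a\|\le r$, $3/4\le s\le5/4$ and $\|\wh b-b\|\le r$.
\end{Lemma}

\begin{Lemma}\label{lem:line}
On $\cE$, for all $|t|\le r$,
\[
\left|T(\beta+t)+S-\frac{\kappa\sqrt n}{s}\,t\right|\le0.02.
\]
\end{Lemma}

Thus $T$ follows a line with intercept $-S$ and slope at least of order
$q\sqrt n$. The slope forces $T$ out of the band $[-1.5\ell,1.5\ell]$ within a
distance $O(\ell/(q\sqrt n))$ of $\beta$, provided that the intercept lies
inside the band. The last lemma supplies this, with room to spare for the error
$0.02$.

\begin{Lemma}\label{lem:sign}
$\Prob(|S|>1.45\ell)\le0.97\alpha$.
\end{Lemma}

\section{Proofs}\label{sec:proof}

\subsection{The Preliminary Fits and the Expansion}

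\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
Row~1 of the table gives $\frac34I\preceq\En[XX^T]\preceq\frac54I$ and
$\|\En[xw]\|\le r/4$. Hence $\wh a=(\En[ww^T])^{-1}\En[xw]$ has norm at most
$r/3$. Also $s^2=\En[(u^TX)^2]\ge3/4$ because $\|u\|\ge1$, and
$s^2\le\En[x^2]\le5/4$ because $\wh a$ is a minimizer. In particular
$3/4\le s\le5/4$.

The vector $\wh b-b$ minimizes the convex function $L(v)=\En[\rho(z-v^TX)]$.
For $\|v\|=r$,
\[
\rho(z-v^TX)\ge\rho(z)-\rho'(z)v^TX+J(v^TX)^2.
\]
Indeed, if $J=0$ this is the convexity of $\rho$. If $J=1$ it is an equality,
since $z$ and $z-v^TX$ both lie in $[-1,1]$. Averaging and using row~2,
\[
L(v)-L(0)\ge-\frac{qr^2}{4}+\Big(\frac{3q}4-\frac q4\Big)r^2>0
\qquad\text{whenever }\|v\|=r.
\]
By convexity, $L\le L(0)$ on the segment from $0$ to $\wh b-b$. This segment
therefore misses the sphere of radius $r$, so $\|\wh b-b\|<r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
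We have $\wt x(\beta+t)-\wt y=h-z$, where
\[
h=v^TX,\qquad v=\wh b-b+(\beta+t-\wh\beta)u.
\]
The first coordinate of $v$ is $t$, and Lemma~\ref{lem:pilot} gives
$\|v\|\le r+2r(1+r)\le4r$. Let $D=g(h-z)+g(z)$, so that
$T(\beta+t)+S=\sqrt n\,\En[\wt xD]/s$. Since $g$ is odd and $|g'|,|g''|\le1$,
we have $|D|\le|h|$ and $|D-g'(z)h|\le h^2/2$. Now write
\[
\wt xD=g'(z)xh+x\big(D-g'(z)h\big)-(\wh a^Tw)D.
\]
Average this identity and subtract $\kappa t=\kappa v^Te_1$. Using row~3 for
the first two terms, and Cauchy--Schwarz with row~1 for the third, we obtain
\begin{align*}
\big|\En[\wt xD]-\kappa t\big|
&\le\big|v^T\big(\En[g'(z)xX]-\kappa e_1\big)\big|
+\tfrac12\En\big[|x|h^2\big]+\En\big[|\wh a^Tw|\,|h|\big]\\
&\le\tfrac r4\|v\|+\tfrac12\big(K+\tfrac14\big)\|v\|^2
+\tfrac54\|\wh a\|\,\|v\|\\
&\le r^2+(8K+2)r^2+5r^2\ \le\ 16Kr^2\ =\ \frac{0.01}{\sqrt n}.
\end{align*}
Multiply by $\sqrt n/s$ and use $s\ge3/4$.
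\end{proof}

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Section~\ref{sec:standard} we may take $\Sigma=I$. By
Lemmas~\ref{lem:event} and~\ref{lem:sign}, with probability at least
$1-\alpha$ the event $\cE$ occurs and $|S|\le1.45\ell$. Since $\ell>0.8$,
Lemma~\ref{lem:line} then yields
\begin{equation}\label{eq:band}
\left|T(\beta+t)-\frac{\kappa\sqrt n}{s}\,t\right|<1.5\ell
\qquad\text{for all }|t|\le r.
\end{equation}
At $t=0$ this gives $\wh\beta_L\le\beta\le\wh\beta_R$. Next let
$t_0=5\ell/(q\sqrt n)$. By \eqref{eq:size},
\[
(t_0/r)^2\le4\cdot10^4K\lambda\ell^2\le\alpha\log(2/\alpha)<1,
\]
so \eqref{eq:band} applies at $t=\pm t_0$. From $\kappa\ge3q/4$ and $s\le5/4$
we get $\kappa\sqrt n\,t_0/s\ge3\ell$. Hence $T(\beta+t_0)>1.5\ell$ and
$T(\beta-t_0)<-1.5\ell$. As $T$ is nondecreasing,
$[\wh\beta_L,\wh\beta_R]\subseteq[\beta-t_0,\beta+t_0]$.
\end{proof}

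\begin{proof}[Proof of Theorem~\ref{thm:xgl}]
Under Assumption~\ref{as:subg} every projection of $X$ is symmetric, so $X$ and
$-X$ have the same characteristic function. For a unit vector $v$,
\[
v^T\Sigma v\ge K_3^{-1}\qquad\text{and}\qquad
\E[(v^TX)^6]\le\int_0^\infty12t^5e^{-t^2/K_1^2}\,dt=12K_1^6.
\]
Thus Assumption~\ref{as:six} holds with $K=12K_1^6K_3^3$, which is at least $1$
by Jensen's inequality, and $(\Sigma^{-1})_{11}\le K_3$. Under
\eqref{eq:noise} we have $q\ge(1-\epsilon)/3$ for every $Q$.
Theorem~\ref{thm:six} now gives the claim with $c=(10^{-9}\alpha/K^2)^2$ and
$C=30\ell\sqrt{K_3}$.
\end{proof}

\subsection{Proofs of the Probability Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:event}]
All the expectations except that of $JXX^T$ are immediate from $\E X=0$,
$\Sigma=I$, \eqref{eq:holder} and the independence of $X$ and $z$. For the
remaining one, use $\mathbf 1\{r\|X\|\le1/2\}\ge1-4r^2\|X\|^2$ and
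\eqref{eq:holder}: for a unit vector $v$,
\[
\E[J(v^TX)^2]\ge q\big(1-4r^2\,\E[\|X\|^2(v^TX)^2]\big)\ge q(1-4Kpr^2)
=q\Big(1-\frac{p}{400\sqrt n}\Big)\ge\frac{3q}4.
\]

Every entry of every $V$ and $M$ is at most twice a product of at most three
coordinates of $X$ in absolute value. By \eqref{eq:holder}, its sample average
has variance at most $4K/n$. Summing over the entries, and bounding the
operator norm by the Frobenius norm,
\[
\E\|\En V-\E V\|^2\le\frac{4Kp}{n},\qquad
\E\opnorm{\En M-\E M}^2\le\frac{4Kp^2}{n}.
\]
Chebyshev's inequality and \eqref{eq:size} give
\[
\Prob(\cE^c)\le3\cdot\frac{64Kp}{nq^2r^2}+3\cdot\frac{64Kp^2}{nq^2}
=192K\big(1600K\lambda+q^2\lambda^2\big)\le10^6K^2\lambda\le0.01\alpha.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Let $\xi_1,\dots,\xi_n$ be independent uniform signs, independent of the data.
Replacing each $X_i$ by $\xi_iX_i$ preserves the joint law of the design and
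the noise. It also leaves the objective in Step~1 unchanged, and so turns
$\wt x_i$ into $\xi_i\wt x_i$. Therefore $S$ has the law of $\sum_i\xi_ic_i$,
where the weights $c_i=g(z_i)\wt x_i/(\sum_j\wt x_j^2)^{1/2}$ are independent
of the signs and satisfy $\sum_ic_i^2\le1$. For fixed weights with this
property, the inequality of \citet{hoeffding} states that
$\Prob(|\sum_i\xi_ic_i|>t)\le2e^{-t^2/2}$ for all $t>0$. Conditioning on the
weights and using $1.45^2/2>1.05$,
\[
\Prob(|S|>1.45\ell)\le2(\alpha/2)^{1.05}\le2^{-0.05}\alpha\le0.97\alpha.
\qedhere
\]
\end{proof}

\end{document}
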